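\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{unthm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title{Induction on scales and the independence of stable dimension for non-invertible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a holomorphic Axiom A endomorphism of $\mathbb P^2$, and let $\Lambda$ be a basic set of saddle type containing no critical point. Mihailescu and Urba\'nski proved that if $f|_\Lambda$ is $q$-to-one, then for every $x\in\Lambda$ the Hausdorff dimension of $W^s_r(x)\cap\Lambda$ is the zero of $t\mapsto P(t\phi^s-\log q)$, where $\phi^s=\log|Df|_{E^s}|$. We give a short proof of this theorem. Both inequalities come from one device: a finite set, or a finite cover, is pulled back by a bounded number of iterates, and one argues by induction on its scale. No inverse pressure, invariant measure or bounded distortion estimate is needed, and the stable spaces only have to be continuous. The proof also gives the box dimension, allows a variable number of preimages, and applies to real maps which are conformal on their stable spaces.
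\end{abstract}

\noindent{\bf Keywords:} stable dimension, hyperbolic endomorphisms, topological pressure, induction on scales.

\bigskip
\noindent\S1. Introduction and notations. Local stable sets.

\noindent\S2. Upper and lower estimates for the stable dimension.

\noindent\S3. Independence of the stable dimension for open maps.

\noindent\S4. The real conformal case.

\section{Introduction and notations. Local stable sets}

For a basic set $\Lambda$ of a surface diffeomorphism, McCluskey and Manning \cite{MM} identified the \emph{stable dimension} $\delta^s(x):=\dim_H(W^s_r(x)\cap\Lambda)$ with the zero of $t\mapsto P(t\phi^s)$. For a non-invertible map, the images of different stable manifolds can overlap, and the formula must take the number of preimages into account. The main theorem of Mihailescu and Urba\'nski in \cite{MU2} does this as follows.

\begin{unthm}[\cite{MU2}, Theorem 3]
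Let $f:\mathbb P^2\to\mathbb P^2$ be holomorphic and Axiom A, and let $\Lambda$ be a basic set of saddle type with no critical points. Suppose that $f|_\Lambda$ is open and that each point of $\Lambda$ has exactly $q$ preimages in $\Lambda$. Then, at every $x\in\Lambda$, $\delta^s(x)$ is the zero of $t\mapsto P(t\phi^s-\log q)$.
\end{unthm}

In \cite{MU2} the upper bound is taken from \cite{MU1}. For the lower bound, the stable spaces are shown to be Lipschitz, which gives bounded distortion. Each prehistory is then cut at a stopping time, and the pieces are concatenated and counted by length to produce spanning sets. The lower bound was extended to a variable number of preimages in \cite{MU3}. Mihailescu and Stratmann \cite{MS} extended the upper bound, by an inductive selection of subcovers, and also bounded the upper box dimension. In \cite{Mi} the theorem is used to show that the stable conditional measures of a certain equilibrium state are geometric.

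We prove both inequalities (Theorem \ref{est}), and hence the theorem above (Theorem \ref{main}), using only the standard facts (H1)--(H4) recalled below. The idea is that a stable slice of $\Lambda$ is covered about $q^n$ times by copies of other stable slices, reduced in the ratios $|Df^n|_{E^s_z}|$. The sign of $P(t\phi^s)-\log q$ tells us whether the $t$-th powers of these ratios add up to more or less than $q^n$. The two factors $q^n$ cancel, so an estimate valid on \emph{all} slices at coarse scales passes to a finer scale with the \emph{same constant}. Since $n$ stays bounded, a crude distortion estimate is enough.

What is new here is the argument; for $C^2$ maps the dimension formulas are due to the authors just cited. Pulling a cover back until one of its members is large goes back to the work of McLaughlin \cite{Mc} and Falconer \cite{F} on quasi-self-similar sets. Multiplicity is used to improve upper dimension bounds in \cite{BFLR,MU1}. Errors of the form $e^{n\eta}$ are customary in the $C^1$ theory, see \cite{GP}. Transitivity and local product structure are used to reach a prescribed stable manifold in \cite{MU2} as well. That paper also contains separate estimates in terms of inverse pressure, which we neither use nor reprove.

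\medskip

Until Section \ref{real}, $f:\mathbb P^2\to\mathbb P^2$ is a holomorphic Axiom A map and $\Lambda=f(\Lambda)$ is a basic set of saddle type with no critical points. The stable space $E^s_x$ is a complex line depending continuously on $x\in\Lambda$. Thus $Df$ multiplies the length of every vector of $E^s_x$ by the same factor $e^{\phi^s(x)}$, and $\phi^s$ is continuous. \emph{All preimages are taken in $\Lambda$.} We put $\Delta(y):=\#f^{-1}(y)$ and
\[
S_n\psi:=\sum_{j=0}^{n-1}\psi\circ f^j,\qquad d_n(u,v):=\max_{0\le j\le n}d(f^ju,f^jv).
\]
A set $E\subset\Lambda$ is \emph{$(n,\vp)$-separated} if $d_n(u,v)>\vp$ for all distinct $u,v\in E$. The pressure of a continuous function $\psi$ on $\Lambda$ is
\[
P(\psi):=\lim_{\vp\to0}\ \limsup_{n\to\infty}\frac1n\log\ \sup\Big\{\sum_{z\in E}e^{S_n\psi(z)}:\ E\text{ is $(n,\vp)$-separated}\Big\},
\]
where the expression under the first limit increases as $\vp$ decreases \cite[Chapter 9]{W}. The local stable manifold $W^s_r(x)$ consists of the points $y$ with $d(f^jy,f^jx)<r$ for all $j\ge0$. We shall mostly work with the compact \emph{local stable sets}
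\[
D_\vp(x):=\{y\in\Lambda:\ d(f^jy,f^jx)\le\vp\text{ for all }j\ge0\}.
\]
The following properties of basic sets are standard (see \cite{Ru,J}).

\begin{itemize}
\item[(H1)] \emph{Contraction.} There are $C,\chi>0$ with $e^{S_n\phi^s}\le Ce^{-\chi n}$ for all $n$.

\item[(H2)] \emph{Stable manifolds.} For some $r_0>0$, each $W^s_{r_0}(x)$, $x\in\Lambda$, lies in an embedded $C^1$ disk tangent to $E^s_x$ at $x$. These disks vary continuously with $x$ in the $C^1$ topology, and $\diam f^j(W^s_{r_0}(x))\to0$ as $j\to\infty$.

\item[(H3)] \emph{Local product structure.} For each $\vp>0$ there is $\kappa(\vp)\in(0,\vp]$ such that, if $z,x\in\Lambda$, $k\ge0$ and $d(f^kz,x)<\kappa(\vp)$, then some $z'\in\Lambda$ satisfies $d_k(z,z')\le\vp$ and $f^kz'\in D_\vp(x)$.

\item[(H4)] \emph{Transitivity.} For nonempty open sets $U,V\subset\Lambda$ there is $m\ge0$ with $f^m(U)\cap V\ne\emptyset$.
\end{itemize}

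In (H3), $f^kz'$ is the point where the local stable manifold of $x$ meets the local unstable manifold of a prehistory of $f^kz$ passing through $z$.

Fix $0<r<r_0$. By (H1), the continuous function $t\mapsto P(t\phi^s)$ decreases strictly from $+\infty$ to $-\infty$. For an integer $q\ge1$, let $t^s(q)$ be the unique solution of $P(t\phi^s)=\log q$.

We need two propositions. The first says that $f^n$ is almost a similarity on local stable sets.

\begin{pro}\label{dist}
Given $0<\eta<\chi$, put $a_n(z):=e^{S_n\phi^s(z)-n\eta}$ and $b_n(z):=e^{S_n\phi^s(z)+n\eta}$. There is $n_0\ge1$ such that $a_n\le b_n\le\frac12$ for $n\ge n_0$. For all sufficiently small $\vp>0$,
\begin{equation}\label{bilip}
a_n(z)\,d(u,v)\le d(f^nu,f^nv)\le b_n(z)\,d(u,v)
\end{equation}
whenever $z\in\Lambda$, $u,v\in D_\vp(z)$ and $n\ge1$.
\end{pro}

\begin{proof}
The first assertion follows from (H1). Since $f(D_\vp(z))\subset D_\vp(fz)$, it suffices to prove \eqref{bilip} for $n=1$. Use exponential coordinates at $z$ and $fz$. Below, $o(1)$ refers to $\vp\to0$ and is uniform in $z,u,v$.

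By (H2) and compactness of $\Lambda$, the set $D_\vp(z)$ lies in a graph of slope $o(1)$ over a ball in $E^s_z$. Hence $u-v=\xi+o(1)|u-v|$ with $\xi\in E^s_z$. As $f$ is $C^1$, we get $fu-fv=Df_z\xi+o(1)|u-v|$. Finally $|Df_z\xi|=e^{\phi^s(z)}|\xi|$ and $\phi^s$ is bounded, so $d(fu,fv)=e^{\phi^s(z)+o(1)}d(u,v)$.
\end{proof}

The second says that positive pressure can be detected in bounded time among the preimages of any local stable set.

\begin{pro}\label{press}
Let $\psi$ be continuous with $P(\psi)>0$. For all sufficiently small $\vp>0$ and every $n_0$, there is $n_1$ with the following property. For each $x\in\Lambda$ there are $n\in[n_0,n_1]$ and an $(n,3\vp)$-separated set $E\subset f^{-n}(D_{\vp/2}(x))$ such that $\sum_{z\in E}e^{S_n\psi(z)}\ge1$.
\end{pro}

\begin{proof}
We first show that for each $\vp>0$ there is $L$ such that, for all $z,x\in\Lambda$ and $k\ge0$, some $z'\in\Lambda$ and $m\in\{0,\dots,L\}$ satisfy
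\begin{equation}\label{join}
d_k(z,z')\le\vp,\qquad f^{k+m}z'\in D_{\vp/2}(x).
\end{equation}
Let $\alpha:=\kappa(\vp/2)$ and $\beta:=\kappa(\alpha/2)$. Apply (H4) to the pairs of members of a finite open cover of $\Lambda$ by sets of diameter less than $\beta$. This gives $L$ such that we can always find $v\in\Lambda$ and $m\le L$ with $d(f^kz,v)<\beta$ and $d(f^mv,x)<\beta$. By (H3) there is $w$ with $d_k(z,w)\le\alpha/2$ and $f^kw\in D_{\alpha/2}(v)$. Then $d(f^{k+m}w,x)<\alpha$, and (H3) applied to $w$, $x$ and $k+m$ gives \eqref{join}.

Now fix $0<c<P(\psi)/2$. Let $\vp$ be so small that $|\psi(u)-\psi(v)|\le c$ when $d(u,v)\le\vp$, and that for infinitely many $k$ some $(k,5\vp)$-separated set $E_0$ satisfies $\sum_{z\in E_0}e^{S_k\psi(z)}\ge e^{2ck}$. Fix such $k\ge n_0$ and $E_0$ with $e^{ck}\ge(L+1)e^{L\|\psi\|_\infty}$, and put $n_1:=k+L$.

Given $x$, choose $z'$ and $m=m(z)$ as in \eqref{join} for each $z\in E_0$. The points $z'$ are $(k,3\vp)$-separated, and
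\[
\sum_{z\in E_0}e^{S_{k+m(z)}\psi(z')}\ge e^{2ck-ck-L\|\psi\|_\infty}\ge L+1 .
\]
So one value of $m$ contributes at least $1$. Take $n:=k+m$ and $E:=\{z':m(z)=m\}$.
\end{proof}

\section{Upper and lower estimates for the stable dimension}

\begin{thm}\label{est}
Let $q\ge1$ be an integer.

(a) If $\Delta\ge q$ on $\Lambda$, then $\overline{\dim}_B(W^s_r(x)\cap\Lambda)\le t^s(q)$ for every $x\in\Lambda$.

(b) If $\Delta\le q$ on $\Lambda$, then $\delta^s(x)\ge t^s(q)$ for every $x\in\Lambda$.
\end{thm}

\begin{proof}
(a) Let $t>t^s(q)$. Choose $\eta\in(0,\chi)$ with $P(t(\phi^s+\eta))<\log q$, and take $n_0,\vp$ as in Proposition \ref{dist}. By the definition of pressure, we can fix $n\ge n_0$ such that
\begin{equation}\label{small}
\sum_{z\in E}b_n(z)^t\le q^n\quad\text{for every $(n,\vp/2)$-separated set }E.
\end{equation}
Call $F\subset\Lambda$ a \emph{cluster} if $\diam f^j(F)\le\vp$ for all $j\ge0$. A cluster lies in $D_\vp(z)$ for each of its points $z$.

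\medskip
\noindent\emph{Claim. There is $K$ such that, for $0<\rho\le1$, every cluster $F$ whose points are at least $\rho$ apart satisfies $\#F\le K\rho^{-t}$.}
\medskip

Let $b:=\min_\Lambda b_n>0$. Since $\Lambda$ is compact, we can choose $K$ so that the claim holds for $b\le\rho\le1$. We prove it for $\rho\ge2^{-k}b$ by induction on $k$, and may assume $\rho<b$.

Let $E$ be a maximal $(n,\vp/2)$-separated subset of $f^{-n}(F)$. The sets
\[
F_z:=\{w\in f^{-n}(F):\ d_n(w,z)\le\vp/2\},\qquad z\in E,
\]
cover $f^{-n}(F)$, and each $F_z$ is a cluster containing $z$. By \eqref{bilip}, $f^n$ is injective on $F_z$, and the points of $F_z$ are at least $\rho/b_n(z)$ apart. Since $2\rho\le\rho/b_n(z)\le1$, the induction hypothesis applies to $F_z$. Using $\Delta\ge q$ and \eqref{small}, we obtain
\begin{equation}\label{up}
q^n\,\#F\le\#f^{-n}(F)\le\sum_{z\in E}\#F_z\le K\rho^{-t}\sum_{z\in E}b_n(z)^t\le q^nK\rho^{-t}.
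\end{equation}
This proves the claim.

The set $W:=W^s_r(x)\cap\Lambda$ is a finite union of clusters. Indeed, by (H2) there is $l$ with $\diam f^j(W)\le\vp$ for $j\ge l$, and we can cut $W$ into finitely many sets of $d_l$-diameter at most $\vp$. The claim therefore gives $\overline{\dim}_BW\le t$. Now let $t\downarrow t^s(q)$.

\medskip

(b) We may assume $t^s(q)>0$. Let $0<t<t^s(q)$, and choose $\eta\in(0,\chi)$ so that $\psi:=t(\phi^s-\eta)-\log q$ has positive pressure. Take $\vp<r$ small enough for both propositions, $n_0$ from Proposition \ref{dist}, and $n_1$ from Proposition \ref{press}. Write $D(x):=D_\vp(x)$.

There is $\theta>0$ such that, for $n_0\le n\le n_1$ and $U\subset\Lambda$ with $\diam U<\theta$,
\begin{equation}\label{mult}
\#G\le q^n\quad\text{for every $(n,\vp)$-separated set }G\subset f^{-n}(U).
\end{equation}
Otherwise, for some fixed $n$, there would be $(n,\vp)$-separated $(q^n+1)$-tuples whose images under $f^n$ have diameters tending to $0$. A limit tuple would consist of $q^n+1$ distinct points of $\Lambda$ with the same image under $f^n$, contradicting $\Delta\le q$.

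\medskip
\noindent\emph{Claim. If $x\in\Lambda$, if finitely many sets $U_i\subset\Lambda$ cover $D(x)$, and if $\rho_i\ge\diam U_i$ are positive numbers, then $\sum_i\rho_i^t\ge\theta^t$.}
\medskip

We prove this when $\min_i\rho_i\ge2^{-k}\theta$, by induction on $k$, for all $x$ at once. It is trivial if some $\rho_i\ge\theta$, which includes the case $k=0$. So assume that all $\rho_i<\theta$.

Take $n$ and $E$ as in Proposition \ref{press} for the point $x$; thus $\sum_{z\in E}a_n(z)^t\ge q^n$. For $z\in E$, \eqref{bilip} and the bound $b_j\le\frac12$ for $j\ge n$ give
\[
f^n(D(z))\subset D_{\vp/2}(f^nz)\subset D(x).
\]
Hence the sets $D(z)\cap f^{-n}(U_i)$ cover $D(z)$. Let $I_z$ be the set of indices $i$ for which they are nonempty. By \eqref{bilip} their diameters are at most $\rho_i/a_n(z)$, and $\rho_i/a_n(z)\ge2\rho_i$. The induction hypothesis at the point $z$ gives
\begin{equation}\label{step}
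\sum_{i\in I_z}\rho_i^t\ge\theta^ta_n(z)^t.
\end{equation}
For distinct $z,z'\in E$, the sets $D(z)$ and $D(z')$ are more than $3\vp-2\vp=\vp$ apart in the metric $d_n$. So, by \eqref{mult}, each $i$ belongs to at most $q^n$ of the sets $I_z$. Summing \eqref{step} over $z\in E$, we obtain
\[
q^n\sum_i\rho_i^t\ge\sum_{z\in E}\sum_{i\in I_z}\rho_i^t\ge\theta^t\sum_{z\in E}a_n(z)^t\ge q^n\theta^t.
\]
This proves the claim.

Since $D(x)$ is compact, its $t$-dimensional Hausdorff measure can be computed with finite open covers, so it is at least $\theta^t$. As $D(x)\subset W^s_r(x)\cap\Lambda$, we get $\delta^s(x)\ge t$. Now let $t\uparrow t^s(q)$.
\end{proof}

\section{Independence of the stable dimension for open maps}

The theorem of Mihailescu and Urba\'nski follows at once. Openness plays no role once the number of preimages is constant.

\begin{thm}\label{main}
Let $f:\mathbb P^2\to\mathbb P^2$ be holomorphic and Axiom A, and let $\Lambda$ be a basic set of saddle type with no critical points. If each point of $\Lambda$ has exactly $q$ preimages in $\Lambda$, then for every $x\in\Lambda$ the Hausdorff and box dimensions of $W^s_r(x)\cap\Lambda$ both equal the unique zero of $t\mapsto P(t\phi^s-\log q)$.
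\end{thm}

\begin{proof}
By Theorem \ref{est}, $t^s(q)\le\delta^s(x)\le\overline{\dim}_B(W^s_r(x)\cap\Lambda)\le t^s(q)$.
\end{proof}

If $\Lambda$ is disconnected, openness of $f|_\Lambda$ only makes $\Delta$ locally constant. To cover this case too, we count preimages with weights, which recovers the estimates of \cite{MS} and \cite{MU3}. For a continuous function $\omega:\Lambda\to(0,\infty)$, let $t_\omega$ be the unique zero of $t\mapsto P(t\phi^s-\log\omega)$.

\begin{thm}\label{weights}
Theorem \ref{est} remains true with $\omega$ in place of $q$ and $t_\omega$ in place of $t^s(q)$.
\end{thm}

\begin{proof}
Put $g:=-\log\omega\circ f$ and $p_n:=e^{S_ng}$. The Birkhoff sums of $g$ and $-\log\omega$ differ by a bounded amount, so $t_\omega$ is also the zero of $P(t\phi^s+g)$. By induction on $n$, the sum $\sum_{w\in f^{-n}(y)}p_n(w)$ is at least $1$ if $\Delta\ge\omega$, and at most $1$ if $\Delta\le\omega$. We follow the proof of Theorem \ref{est}, taking $\vp$ so small that also $p_n(u)\le e^{n\eta}p_n(v)$ whenever $d_n(u,v)\le\vp$. The changes are as follows.

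(a) For $t>t_\omega$, choose $\eta$ with $P(t(\phi^s+\eta)+g+\eta)<0$. Then \eqref{small} becomes $\sum_{z\in E}e^{n\eta}p_n(z)b_n(z)^t\le1$, and \eqref{up} becomes
\[
\#F\le\sum_{w\in f^{-n}(F)}p_n(w)\le\sum_{z\in E}e^{n\eta}p_n(z)\,\#F_z\le K\rho^{-t}.
\]

(b) For $0<t<t_\omega$, choose $\eta$ so that $\psi:=t(\phi^s-\eta)+g-2\eta$ has positive pressure. Proposition \ref{press} now gives $\sum_{z\in E}p_n(z)a_n(z)^t\ge e^{2n\eta}$. In \eqref{mult}, replace $\#G\le q^n$ by $\sum_{w\in G}p_n(w)\le e^{n\eta}$. This holds for small $\theta$: for fixed $n$ the sets $G$ have bounded cardinality, so counterexamples would accumulate on a subset of one fibre of $f^n$ with total weight at least $e^{n\eta}>1$. It follows that $\sum_{z:\,i\in I_z}p_n(z)\le e^{2n\eta}$ for each $i$. Multiplying \eqref{step} by $p_n(z)$ and summing over $z$ gives $e^{2n\eta}\sum_i\rho_i^t\ge e^{2n\eta}\theta^t$, as required.
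\end{proof}

\begin{cor}\label{open}
If $f|_\Lambda$ is open, then $\delta^s(x)=t_\Delta$ for every $x\in\Lambda$. In particular $\delta^s$ is constant.
\end{cor}

\begin{proof}
There are no critical points in $\Lambda$, so $f|_\Lambda$ is locally injective. Being open, it is a local homeomorphism of a compact space, hence a finite covering. Thus $\Delta$ is continuous, and Theorem \ref{weights} applies with $\omega=\Delta$.
\end{proof}

\section{The real conformal case}\label{real}

The complex structure served only to make $Df$ a similarity on each stable space. So the same proof gives the real version of the theorem, \cite[Theorem 6]{MU2}, with no restriction on the dimensions and without assuming that $\Lambda$ is connected.

\begin{defn}
Let $f$ be a $C^1$ map of a compact Riemannian manifold to itself. Let $\Lambda=f(\Lambda)$ be a compact transitive hyperbolic set of saddle type, with $\Lambda=\bigcap_{n\in\mathbb Z}f^n(V)$ for some neighbourhood $V$. Following the terminology of \cite{MU2}, we call $f$ \emph{c-hyperbolic} on $\Lambda$ if $Df|_{E^s_x}$ is a similarity for every $x\in\Lambda$.
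\end{defn}

\begin{thm}
Theorems \ref{est}, \ref{main}, \ref{weights} and Corollary \ref{open} hold for every map which is c-hyperbolic on $\Lambda$ and has no critical points in $\Lambda$.
\end{thm}

\begin{proof}
Here $e^{\phi^s(x)}$ is the ratio of the similarity $Df|_{E^s_x}$, so $\phi^s$ is continuous. Properties (H1) and (H4) are part of the hypotheses, and (H2) is the stable manifold theorem. For (H3), a local stable manifold meets the local unstable manifold of any prehistory of a nearby point. The intersection point has a full orbit contained in $V$, and this orbit therefore lies in $\Lambda$. The proofs above used nothing else.
\end{proof}

\begin{thebibliography}{BFLR}

\bibitem[BFLR]{BFLR} V. A. Boichenko, A. Franz, G. A. Leonov and V. Reitmann, Hausdorff and fractal dimension estimates for invariant sets of non-injective maps, Z. Anal. Anwendungen 17 (1998), 207--223.

\bibitem[F]{F} K. J. Falconer, Dimensions and measures of quasi self-similar sets, Proc. Amer. Math. Soc. 106 (1989), 543--554.

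\bibitem[GP]{GP} D. Gatzouras and Y. Peres, Invariant measures of full dimension for some expanding maps, Ergodic Theory Dynam. Systems 17 (1997), 147--167.

\bibitem[J]{J} M. Jonsson, Dynamical studies in several complex variables, doctoral thesis, Royal Institute of Technology, Stockholm, 1997.

\bibitem[MM]{MM} H. McCluskey and A. Manning, Hausdorff dimension for horseshoes, Ergodic Theory Dynam. Systems 3 (1983), 251--260.

\bibitem[Mc]{Mc} J. McLaughlin, A note on Hausdorff measures of quasi-self-similar sets, Proc. Amer. Math. Soc. 100 (1987), 183--186.

\bibitem[Mi]{Mi} E. Mihailescu, On a class of stable conditional measures, Ergodic Theory Dynam. Systems 31 (2011); arXiv:1002.4867.

\bibitem[MS]{MS} E. Mihailescu and B. Stratmann, Upper estimates for stable dimensions of fractal sets with variable numbers of foldings, Int. Math. Res. Not. (2014); arXiv:1301.1827.

\bibitem[MU1]{MU1} E. Mihailescu and M. Urba\'nski, Estimates for the stable dimension for holomorphic maps, Houston J. Math. 31 (2005), 367--389.

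\bibitem[MU2]{MU2} E. Mihailescu and M. Urba\'nski, Inverse pressure estimates and the independence of stable dimension for non-invertible maps, Canad. J. Math. 60 (2008), 658--684; arXiv:0811.3227. Theorem numbers refer to the arXiv version.

\bibitem[MU3]{MU3} E. Mihailescu and M. Urba\'nski, Relations between stable dimension and the preimage counting function on basic sets with overlaps, Bull. London Math. Soc. 42 (2010), 15--27.

\bibitem[Ru]{Ru} D. Ruelle, Elements of differentiable dynamics and bifurcation theory, Academic Press, 1989.

\bibitem[W]{W} P. Walters, An introduction to ergodic theory, Springer, 1982.

\end{thebibliography}

\end{document}
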